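\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Radial wave equation with random data]
{A short proof of almost sure global well-posedness for the radial wave equation on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq and Tzvetkov proved that the defocusing subcubic wave equation on the unit ball of $\R^3$ has, for almost every radial datum with respect to its Gibbs measure, a unique global solution with logarithmic growth, and that this measure is invariant. We give a proof which needs neither Strichartz estimates nor a local Cauchy theory. Its deterministic part consists of the embedding $H^1_0\subset L^6$ and Gronwall's lemma. With one additional linear estimate, the same argument covers all subquintic powers.
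\end{abstract}
\maketitle

\section{Introduction}

Let $\Theta$ be the unit ball of $\R^3$. We are concerned with real radial solutions of
\begin{equation}\label{nlw}
(\partial_t^2-\Delta)w+|w|^\alpha w=0,\qquad (w,\partial_tw)|_{t=0}=(f_1,f_2),\qquad w|_{\R\times\partial\Theta}=0 .
\end{equation}
Write $r=|x|$ and normalize the volume so that $\int_\Theta g=\int_0^1g(r)r^2dr$ for radial $g$. The Dirichlet eigenfunctions
$$
e_n(r)=\frac{\sqrt2\,\sin(z_nr)}{r},\qquad z_n=\pi n,\quad n\geq1,
$$
are then an orthonormal basis of the radial functions in $L^2(\Theta)$. We denote by $H^s=H^s_{rad}(\Theta)$ the space with norm $\|\sum c_ne_n\|_{H^s}^2=\sum z_n^{2s}|c_n|^2$, and by $D=\sqrt{-\Delta}$ the operator $e_n\mapsto z_ne_n$. Our aim is to prove the following result.

\begin{theorem}\label{thm1}
Let $0<\alpha<2$ and $0<\sigma<1/2$, and set $q=2\alpha+2$. Let $h_n,l_n$, $n\geq1$, be independent standard real gaussians, and take
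$$
f_1=\sum_{n\geq1}\frac{h_n}{z_n}\,e_n,\qquad f_2=\sum_{n\geq1}l_ne_n .
$$
Almost surely, \eqref{nlw} has a global solution $w$ such that $u=w+iD^{-1}\partial_tw$ lies in $C(\R;H^\sigma)$ and satisfies
$$
\|u(t)\|_{H^\sigma}\leq C(f_1,f_2)\big(\log(2+|t|)\big)^{1/2},\qquad t\in\R .
$$
For every $T>0$, $u$ belongs to the Banach space
$$
X_T=\big\{u\in C([-T,T];H^\sigma)\,:\,\Re u\in L^q((-T,T)\times\Theta)\big\},
$$
normed by the sum of the two natural norms, and it is the only solution in $X_T$.
\end{theorem}

\begin{remark}
This is the main theorem of Burq and Tzvetkov \cite{BT1}, without their condition $\sigma>(\alpha-1)/\alpha$. Their statement asserts uniqueness in some Banach space embedded in $C([-T,T];H^\sigma)$, and their proof uses a Strichartz space. Remark~\ref{class} shows that the theorem also holds with that space, and with a larger one. The invariance of the Gibbs measure, their second theorem, is Theorem~\ref{thm2} below.
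\end{remark}

The proof in \cite{BT1} follows Bourgain's scheme \cite{Bo}. Strichartz estimates give a local theory which is uniform over the Galerkin approximations. Sets of good data are then built by intersecting over many short time steps, and the approximation is iterated from one step to the next. The same scheme is used for $\alpha<3$ in \cite{BT2} (see also the lectures \cite{Tz}), and de Suzzoni \cite{dS} proved the invariance for $\alpha=2$. For that power, Xu \cite{Xu} developed a local theory in H\"older spaces. The work closest to ours is that of Bourgain and Bulut \cite{BB}, who treat $\alpha<4$. We take from it the idea of deducing space-time bounds from the invariance and then comparing Galerkin approximations directly. In \cite{BB} the comparison is a bootstrap in $X^{s,b}$ spaces, on time intervals which shrink as the truncation is removed. One can also dispense with the local theory by compactness \cite{AC,BTT} or by a superposition principle \cite{AFS}, but these methods do not give uniqueness.

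Our proof rests on two observations. First, the data lie in $L^p$ for every $p<6$, and the invariance propagates this information. For $\alpha<2$ the potential $|w|^\alpha$ is therefore in $L^1_tL^3_x$, and the Sobolev embedding suffices to compare two approximations in $L^2$ on a time interval of any length. Second, all the bounds we need, including the logarithmic one, follow from a single integral in time whose mean is given by Liouville's theorem. Integrating an observable along truncated flows and applying Fatou's lemma is a device from the theory of infinite particle systems, see Lanford \cite{La} and also \cite{LLL}. Estimating the difference of two waves one derivative below the energy is classical, see for instance \cite{Li}. The setting of Sections~\ref{s2} and~\ref{s3} is that of \cite{BT1}, and the threshold $p<6$ is found in \cite{AT}. We reprove what we use of these. We do not recover the deterministic local theory of \cite{BT1}, nor the continuity of the flow in $H^\sigma$ which it implies.

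The proof of Theorem~\ref{thm1} ends in Section~\ref{s5}. Section~\ref{s7}, which is not used before, extends both theorems to $\alpha<4$.

\section{Reduction to an integral equation}\label{s2}

Let $S(t)=e^{-itD}$, which is an isometry of every $H^s$. Let $S_N$ be the orthogonal projection on the span of $e_1,\dots,e_N$, with $S_\infty=\mathrm{Id}$, and set $F(u)=|\Re u|^\alpha\Re u$. For $1\leq N\leq\infty$ and $u_0\in H^\sigma$, consider
\begin{equation}\tag{$E_N$}
u(t)=S(t)S_Nu_0-i\int_0^tS(t-\tau)D^{-1}S_NF(u(\tau))\,d\tau .
\end{equation}
The equation is understood by pairing with each $e_n$. This makes sense as soon as $F(u)\in L^1((-T,T)\times\Theta)$, in particular for $u\in X_T$. In the unknown $u=w+iD^{-1}\partial_tw$, equation \eqref{nlw} reads $i\partial_tu=Du+D^{-1}F(u)$. Hence \eqref{nlw} is equivalent to $(E_\infty)$ with $u_0=f_1+iD^{-1}f_2$.

\section{The Galerkin system and its Gibbs measure}\label{s3}

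Let $\mu$ be the law on $H^\sigma$ of $u_0=\sum z_n^{-1}(h_n+il_n)e_n$. We define measures $\rho_N,\rho\leq\mu$ on $H^\sigma$ by
$$
d\rho_N=e^{-V(S_Nu)}d\mu,\qquad d\rho=e^{-V(u)}d\mu,\qquad V(u)=\frac1{\alpha+2}\int_\Theta|\Re u|^{\alpha+2}.
$$

\begin{proposition}\label{liouville}
For $N<\infty$, $(E_N)$ has a unique global solution $\Phi_N(t)u_0$, continuous in $(t,u_0)$. For every Borel function $\varphi\geq0$ on $H^\sigma$ and every $t\in\R$,
\begin{equation}\label{inv}
\int\varphi(\Phi_N(t)u_0)\,d\rho_N(u_0)=\int\varphi(S_Nu_0)\,d\rho_N(u_0).
\end{equation}
\end{proposition}

\begin{proof}
In the coordinates $u=\sum_{n\leq N}(a_n+ib_n)e_n$, the equation is
\begin{equation}\label{ode}
\dot a_n=z_nb_n,\qquad \dot b_n=-z_na_n-z_n^{-1}\int_\Theta F(u)e_n .
\end{equation}
This vector field is $C^1$. It is divergence free, since $\dot a$ depends only on $b$ and $\dot b$ only on $a$. It conserves $H=\frac12\sum z_n^2(a_n^2+b_n^2)+V(u)$, whose sublevel sets are compact. So its flow is global and, by Liouville's theorem, preserves $e^{-H}da\,db$. The latter measure is a constant multiple of the image of $\rho_N$ by $S_N$.
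\end{proof}

Fix $s$ with $\sigma<s<1/2$. Along \eqref{ode} we have
\begin{equation}\label{der}
\frac12\frac{d}{dt}\|u\|_{H^s}^2=R(u),\qquad\text{where}\quad R(u)=-\int_\Theta F(u)\,D^{2s-1}\Im u .
\end{equation}
The observable which we shall integrate in time is
$$
G(u)=e^{\|u\|_{H^s}^2}+R(u)^2+\|\Re u\|_{L^q}^q .
$$

\begin{lemma}\label{gauss}
We have $\sup_N\int G(S_Nu)\,d\mu(u)<\infty$. Moreover $\rho$ and $\mu$ have the same null sets, and $\rho_N\to\rho$ in total variation.
\end{lemma}

\begin{proof}
The numbers $2z_n^{2s-2}$ are summable and at most $2/\pi$, so
$$
\int e^{\|u\|_{H^s}^2}d\mu=\prod_{n\geq1}\big(1-2z_n^{2s-2}\big)^{-1}<\infty .
$$
Next, Bessel's inequality in $L^2(0,1)$ gives
\begin{equation}\label{var}
\sum_{n\geq1}\frac{e_n(r)^2}{z_n^2}=\frac1{r^2}\sum_{n\geq1}\Big(\int_0^r\sqrt2\cos(z_ny)\,dy\Big)^2\leq\frac1r .
\end{equation}
Thus, for fixed $r$, the variables $\Re S_Nu(r)$ and $D^{2s-1}\Im S_Nu(r)$ are independent centered gaussians of variance at most $1/r$. By Fubini's theorem and Minkowski's inequality,
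$$
\int\|\Re S_Nu\|_{L^q}^q\,d\mu\leq C\int_0^1r^{2-\frac q2}dr,\qquad
\|R(S_Nu)\|_{L^2(\mu)}\leq C\int_0^1r^{2-\frac{\alpha+2}2}dr .
$$
Both integrals converge because $q<6$ and $\alpha+2<6$. This proves the first claim. Similarly, with $p=\alpha+2$, \eqref{var} and dominated convergence give
$$
\int\|\Re(u-S_Nu)\|_{L^p}^p\,d\mu\leq C\int_0^1\Big(\sum_{n>N}\frac{e_n(r)^2}{z_n^2}\Big)^{p/2}r^2dr\longrightarrow0 .
$$
Hence $V$ is finite $\mu$ almost everywhere, and $V(S_Nu)\to V(u)$ in measure. The densities are bounded by $1$, so they converge in $L^1(\mu)$.
\end{proof}

\section{Comparison of two truncations}\label{s4}

The next statement is the whole deterministic input of the proof.

\begin{proposition}\label{compare}
Let $1\leq N\leq M\leq\infty$. Suppose that $u_N$ and $u_M$ solve $(E_N)$ and $(E_M)$ with the same $u_0$, and have norm at most $A$ in $X_T$. Then
$$
\sup_{|t|\leq T}\|u_M(t)-u_N(t)\|_{L^2}\leq C(A,T)\,N^{-\sigma}.
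$$
In particular, taking $N=M=\infty$, $(E_\infty)$ has at most one solution in $X_T$.
\end{proposition}

\begin{proof}
We have $|F(u)-F(v)|\leq C(|\Re u|^\alpha+|\Re v|^\alpha)|u-v|$ pointwise. Since $\frac56=\frac13+\frac12$ and $3\alpha<q$, H\"older's inequality yields
\begin{equation}\label{lip}
\|F(u)-F(v)\|_{L^{6/5}}\leq C\big(\|\Re u\|_{L^q}^\alpha+\|\Re v\|_{L^q}^\alpha\big)\|u-v\|_{L^2}.
\end{equation}
By duality, the Sobolev embedding $H^1_0(\Theta)\subset L^6(\Theta)$ gives $\|D^{-1}g\|_{L^2}\leq C\|g\|_{L^{6/5}}$ for radial $g$. Now apply $S_N$ to $(E_M)$ and subtract $(E_N)$. We find
\begin{equation}\label{diff}
(u_M-u_N)(t)=(1-S_N)u_M(t)-i\int_0^tS(t-\tau)D^{-1}S_N\big(F(u_M)-F(u_N)\big)(\tau)\,d\tau .
\end{equation}
Therefore the continuous function $d(t)=\|u_M(t)-u_N(t)\|_{L^2}$ satisfies
$$
d(t)\leq AN^{-\sigma}+C\Big|\int_0^tm(\tau)d(\tau)\,d\tau\Big|,\qquad m=\|\Re u_M\|_{L^q}^\alpha+\|\Re u_N\|_{L^q}^\alpha .
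$$
As $\int_{-T}^Tm\leq C(T)A^\alpha$, Gronwall's lemma gives the result.
\end{proof}

\section{Global existence on a set of full measure}\label{s5}

For $N<\infty$, set
$$
\Lambda_N(u_0)=G(S_Nu_0)+\int_\R G(\Phi_N(t)u_0)\frac{dt}{1+t^2},
$$
and let $\Sigma$ be the Borel set of those $u_0\in H^\sigma$ for which $\liminf_{N\to\infty}\Lambda_N(u_0)<\infty$.

\begin{proposition}\label{full}
There is $C$ such that $\rho_N(\Lambda_N>A)\leq C/A$ for all $N$ and all $A>0$. The set $\Sigma$ has full measure for $\rho$ and for $\mu$.
\end{proposition}

\begin{proof}
By \eqref{inv} and Lemma~\ref{gauss},
$$
\int\Lambda_N\,d\rho_N=(1+\pi)\int G(S_Nu_0)\,d\rho_N\leq C,
$$
which gives the first claim. Outside $\Sigma$ we have $\Lambda_N\to\infty$. Fatou's lemma and the convergence in total variation thus give, for every $A>0$,
$$
\rho(\Sigma^c)\leq\liminf_{N\to\infty}\rho(\Lambda_N>A)=\liminf_{N\to\infty}\rho_N(\Lambda_N>A)\leq C/A .
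$$
So $\rho(\Sigma^c)=0$, and hence $\mu(\Sigma^c)=0$.
\end{proof}

\begin{proposition}\label{global}
Suppose that $\Lambda_N(u_0)\leq A$ for all $N$ in an infinite set $\mathcal N$. Then, as $N\to\infty$ in $\mathcal N$, $\Phi_N(t)u_0$ converges in $H^\sigma$, locally uniformly in $t$, to a solution $u$ of $(E_\infty)$. This solution belongs to $X_T$ for every $T$, and
$$
\|u(t)\|_{H^\sigma}^2\leq2\log\big(A(1+t^2)\big),\qquad t\in\R .
$$
\end{proposition}

\begin{proof}
Let $N\in\mathcal N$ and $u_N(t)=\Phi_N(t)u_0$. By \eqref{der}, the function $y(t)=\exp(\frac12\|u_N(t)\|_{H^s}^2)$ satisfies
$$
|y'|=|R(u_N)|\,y\leq R(u_N)^2+y^2\leq G(u_N),\qquad y(0)\leq G(S_Nu_0).
$$
Hence $y(t)\leq(1+t^2)\Lambda_N(u_0)$. Using also the last term of $G$, we obtain
\begin{equation}\label{bounds}
\|u_N(t)\|_{H^s}^2\leq2\log\big(A(1+t^2)\big),\qquad\int_{-T}^T\|\Re u_N\|_{L^q}^q\,dt\leq A(1+T^2).
\end{equation}
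So $(u_N)_{N\in\mathcal N}$ is bounded in each $X_T$, and by Proposition~\ref{compare} it is a Cauchy sequence in $C([-T,T];L^2)$. The inequality $\|v\|_{H^\sigma}\leq\|v\|_{L^2}^{1-\sigma/s}\|v\|_{H^s}^{\sigma/s}$ shows that it converges in $C([-T,T];H^\sigma)$. By \eqref{bounds} and Fatou's lemma, the limit $u$ obeys the stated bound and lies in $X_T$. Finally, $F(u_N)\to F(u)$ in $L^1((-T,T)\times\Theta)$ by \eqref{lip}. We may therefore pass to the limit in $(E_N)$ paired with any $e_n$.
\end{proof}

Proposition~\ref{global} applies to every $u_0\in\Sigma$, and $\mu(\Sigma)=1$. Uniqueness is contained in Proposition~\ref{compare}. Theorem~\ref{thm1} is proved.

\section{Invariance of the Gibbs measure}\label{s6}

Let $\mathbf\Sigma\supset\Sigma$ be the set of all $u_0\in H^\sigma$ for which $(E_\infty)$ has a global solution lying in every $X_T$, and write $\Phi(t)u_0$ for this solution. A time translate of such a solution is again one. By uniqueness, the maps $\Phi(t)$ therefore form a group of bijections of $\mathbf\Sigma$. On $\Sigma$ the map $\Phi(t)$ is Borel, because it is the pointwise limit of $\Phi_{N_j(u_0)}(t)u_0$, where $N_j(u_0)$ is the least $N\geq j$ with $\Lambda_N(u_0)\leq1+\liminf_M\Lambda_M(u_0)$. Thus $\mathbf\Sigma$ and $\Phi(t)$ are measurable for the completion of $\rho$, and $\mathbf\Sigma$ has full measure.

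\begin{theorem}\label{thm2}
If $E\subset\mathbf\Sigma$ is $\rho$ measurable and $t\in\R$, then $\rho(\Phi(t)E)=\rho(E)$.
\end{theorem}

\begin{proof}
Let $\varphi:H^\sigma\to[0,1]$ be continuous, and set $\delta_N(u_0)=|\varphi(\Phi_N(t)u_0)-\varphi(\Phi(t)u_0)|$. By Proposition~\ref{full},
$$
\int\delta_N\,d\rho_N\leq\frac CA+\int_\Sigma\mathbf 1_{\{\Lambda_N\leq A\}}\,\delta_N\,d\mu .
$$
By Proposition~\ref{global} and uniqueness, the last integrand tends to $0$ at every point of $\Sigma$. Letting $N\to\infty$ and then $A\to\infty$, we get $\int\delta_N\,d\rho_N\to0$. Since $\rho_N\to\rho$ in total variation and $S_Nu_0\to u_0$, the limit of \eqref{inv} is
$$
\int\varphi(\Phi(t)u_0)\,d\rho=\int\varphi(u_0)\,d\rho .
$$
Hence $\rho(\Phi(t)^{-1}E)=\rho(E)$ for every Borel set $E$, and then for every $\rho$ measurable set. It remains to replace $t$ by $-t$.
\end{proof}

\section{Higher powers and a larger uniqueness class}\label{s7}

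The assumption $\alpha<2$ served only to have $3\alpha<q<6$. We now remove it by changing the norm in which two truncations are compared. For $2\leq k<\infty$, with conjugate exponent $k'$, set
$$
[w]=\big\|\,r|w|^\alpha\big\|_{L^{k'}(0,1)}^{1/\alpha}.
$$
Norms on $(0,1)$ are taken with respect to $dr$. For $\alpha\geq1$, $[\,\cdot\,]$ is a weighted $L^{\alpha k'}$ norm.

\begin{theorem}\label{thm3}
Let $2\leq\alpha<4$ and $\max(0,\frac{\alpha-3}2)<\sigma<\frac12$. Choose $k\geq2$ such that $\frac12-\sigma<\frac1k<2-\frac\alpha2$. Then the conclusions of Theorems~\ref{thm1} and~\ref{thm2} hold with
$$
X_T=\big\{u\in C([-T,T];H^\sigma)\,:\,[\Re u]\in L^{\alpha k}(-T,T)\big\}.
$$
\end{theorem}

Global existence in this range is due to \cite{BT2} for $\alpha<3$ and to \cite{BB} in general. The latter paper also proves a smoothing property and the almost sure convergence of the whole Galerkin sequence, which we do not address. Its theorem for the full range does not include a uniqueness class or a growth bound.

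We use three classical facts about periodic functions, see \cite{Zy}. For $1<p<\infty$, the projections of the Fourier series on intervals of frequencies are uniformly bounded on $L^p$ (M.~Riesz), and the maximal operator $h^*(x)=\sup_{0<r\leq1}\frac1{2r}\int_{x-r}^{x+r}|h|$ is bounded on $L^p$ (Hardy--Littlewood). For $k\geq2$, one has $\|h\|_{L^k}\leq C\|\hat h\|_{\ell^{k'}}$ (Hausdorff--Young). The next lemma is a variant of the radial estimate of Klainerman and Machedon \cite{KM}, and the use of $h^*$ is theirs.

\begin{lemma}\label{km}
Let $2\leq k<\infty$. For $1\leq N\leq\infty$, $|t|\leq T$ and radial $g$,
$$
\Big\|\,r\int_0^tS(t-\tau)D^{-1}S_Ng(\tau)\,d\tau\Big\|_{L^k(0,1)}^k\leq C(k,T)\Big|\int_0^t\|g(\tau)\|_{L^1(\Theta)}^k\,d\tau\Big| .
$$
\end{lemma}

\begin{proof}
Call $J_N$ the integral on the left, and let first $N<\infty$. For $\psi\in L^{k'}(0,1)$, set $c_n=\int_0^1re_n\psi\,dr$ and $h(x)=\sum_{n\leq N}c_ne^{-iz_nx}$. Up to a constant factor, $h$ is a block of the Fourier series of the odd $2$-periodic extension of $\psi$. Hence $\|h^*\|_{L^{k'}(-T,T)}\leq C\|\psi\|_{L^{k'}}$, uniformly in $N$. The identity
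$$
\sum_{n\leq N}c_ne^{-iz_nx}\,\frac{e_n(r)}{z_n}=\frac{\sqrt2}{2r}\int_{x-r}^{x+r}h,
$$
used with $x=t-\tau$, gives
$$
\Big|\int_0^1rJ_N\psi\,dr\Big|\leq\sqrt2\,\Big|\int_0^t\|g(\tau)\|_{L^1(\Theta)}\,h^*(t-\tau)\,d\tau\Big| .
$$
We conclude by H\"older's inequality and duality. Since $\|v\|_{L^2(\Theta)}\leq\|rv\|_{L^k(0,1)}$, the partial sums $J_N$ are bounded, and so converge, in $L^2(\Theta)$. The case $N=\infty$ follows by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Replace $\|\Re u\|_{L^q}^q$ by $[\Re u]^{\alpha k}$ in the definition of $G$. By Minkowski's inequality ($k\geq k'$) and \eqref{var},
$$
\int[\Re S_Nu]^{\alpha k}d\mu\leq C\|r^{1-\alpha/2}\|_{L^{k'}(0,1)}^k,
$$
which is finite because $\frac1k<2-\frac\alpha2$. The rest of Section~\ref{s3} uses only $\alpha+2<6$.

In place of \eqref{lip}, H\"older's inequality gives
\begin{equation}\label{lip2}
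\|F(u)-F(v)\|_{L^1(\Theta)}\leq C\big([\Re u]^\alpha+[\Re v]^\alpha\big)\|r(u-v)\|_{L^k(0,1)}.
\end{equation}
Let $\gamma=\sigma-\frac12+\frac1k>0$. For $v=\sum c_ne_n$ and $N\geq0$, with $S_0=0$, the Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{tail}
\|r(1-S_N)v\|_{L^k(0,1)}\leq C\Big(\sum_{n>N}|c_n|^{k'}\Big)^{1/k'}\leq C(1+N)^{-\gamma}\|v\|_{H^\sigma}.
\end{equation}
Let $u_N,u_M$ be as in Proposition~\ref{compare}. By \eqref{diff}, Lemma~\ref{km}, \eqref{lip2} and \eqref{tail}, the function $d(t)=\|r(u_M-u_N)(t)\|_{L^k(0,1)}^k$ is continuous and satisfies
$$
d(t)\leq C(AN^{-\gamma})^k+C\Big|\int_0^t\big([\Re u_M]^{\alpha k}+[\Re u_N]^{\alpha k}\big)\,d(\tau)\,d\tau\Big| .
$$
Gronwall's lemma yields Proposition~\ref{compare} with $N^{-\gamma}$ in place of $N^{-\sigma}$. Sections~\ref{s5} and~\ref{s6} now apply with the new $G$ and $X_T$. In the proof of Proposition~\ref{global}, the convergence of $F(u_N)$ in $L^1$ follows from \eqref{lip2} and the case $N=0$ of \eqref{tail}.
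\end{proof}

\begin{remark}\label{class}
For $k=2$ we have $[w]^{2\alpha}=\int_\Theta|w|^{2\alpha}$. The last Gronwall argument, with $N=M=\infty$, then shows for any $\alpha>0$ that $(E_\infty)$ has at most one solution such that
$$
u\in C([-T,T];L^2),\qquad\int_{-T}^T\int_\Theta|\Re u|^{2\alpha}<\infty .
$$
Let $\alpha<2$ and $\max(0,\frac{\alpha-1}\alpha)<\sigma<\frac12$, as in \cite{BT1}. This class contains the space $X_T$ of Theorem~\ref{thm1}. It also contains the space used in \cite{BT1},
$$
C([-T,T];H^\sigma)\cap L^{a}((-T,T);L^{b}(\Theta)),\qquad a=\frac2\sigma,\quad b=\frac2{1-\sigma},
$$
because $2\alpha<b<4<a$. Our solution belongs to this last space almost surely. Indeed, we may add to $G$ the term $\|u\|_{L^b}^a$, since $\int\|S_Nu\|_{L^b}^a\,d\mu\leq C\|r^{-1/2}\|_{L^b(\Theta)}^a<\infty$ by Minkowski's inequality and \eqref{var}. In particular the two constructions give the same solutions.
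\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} S.~Albeverio, A.-B.~Cruzeiro, \emph{Global flows with invariant (Gibbs) measures for Euler and Navier--Stokes two dimensional fluids}, Comm. Math. Phys. 129 (1990), 431--444.
\bibitem{AFS} Z.~Ammari, S.~Farhat, V.~Sohinger, \emph{Almost sure existence of global solutions for general initial value problems}, arXiv:2305.17789.
\bibitem{AT} A.~Ayache, N.~Tzvetkov, \emph{$L^p$ properties for Gaussian random series}, Trans. Amer. Math. Soc. 360 (2008), 4425--4439.
\bibitem{Bo} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.
\bibitem{BB} J.~Bourgain, A.~Bulut, \emph{Invariant Gibbs measure evolution for the radial nonlinear wave equation on the 3d ball}, J. Funct. Anal. 266 (2014), 2319--2340; arXiv:1304.1477.
\bibitem{BTT} N.~Burq, L.~Thomann, N.~Tzvetkov, \emph{Remarks on the Gibbs measures for nonlinear dispersive equations}, Ann. Fac. Sci. Toulouse Math. 27 (2018), 527--597; arXiv:1412.7499.
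\bibitem{BT1} N.~Burq, N.~Tzvetkov, \emph{Invariant measure for a three dimensional nonlinear wave equation}, Int. Math. Res. Not. 2007, no.~22; arXiv:0707.1445.
\bibitem{BT2} N.~Burq, N.~Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations II: a global existence result}, Invent. Math. 173 (2008), 477--496; arXiv:0707.1448.
\bibitem{KM} S.~Klainerman, M.~Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993), 1221--1268.
\bibitem{La} O.~E.~Lanford III, \emph{Time evolution of large classical systems}, in: Dynamical Systems, Theory and Applications, Lecture Notes in Phys. 38, Springer, 1975, 1--111.
\bibitem{LLL} O.~E.~Lanford III, J.~L.~Lebowitz, E.~H.~Lieb, \emph{Time evolution of infinite anharmonic systems}, J. Stat. Phys. 16 (1977), 453--461.
\bibitem{Li} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.
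\bibitem{dS} A.-S.~de Suzzoni, \emph{Invariant measure for the cubic wave equation on the unit ball of $\R^3$}, Dyn. Partial Differ. Equ. 8 (2011), 127--147.
\bibitem{Tz} N.~Tzvetkov, \emph{Random data wave equations}, arXiv:1704.01191.
\bibitem{Xu} S.~Xu, \emph{Invariant Gibbs measure for 3D NLW in infinite volume}, arXiv:1405.3856.
\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, Vols. I and II, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}
\end{document}
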